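\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{nummer}{ }[section]
\newtheorem{thm}[nummer]{\sc Theorem}
\newtheorem*{mainthm}{\sc Main Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{defi}[nummer]{\sc Definition}
\newtheorem{rmk}{\sc Remark}
\newtheorem{problem}{\sc Problem}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand\func{{}^\omega\omega}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fone{[\omega_1]^{<\omega}}

\begin{document}

\begin{center}
{\Large\sc There are either no or $2^{\aleph_1}$ $Q$-points\\[0.5ex] of character $\aleph_1$}
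\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
We prove in \textsf{ZFC} that the following are equivalent: $\fu=\fd=\aleph_1$; there is an $\aleph_1$-generated $Q$-point; there are $2^{\aleph_1}$ of them up to isomorphism; some ultrafilter has Tukey type $\fone$. In this case there is a closed copy of $\omega^*$ consisting of pairwise non-isomorphic $Q$-points, in which the point corresponding to $\cV$ has the character of $\cV$ and the Tukey type of $\cV\times\fone$. It follows that a proper $\func$-bounding forcing over a model of \textsf{CH} cannot preserve one ultrafilter without preserving $2^{\aleph_1}$ $Q$-points. We also show that if $\fu=\aleph_1$ and there is a $P$-point, then there are at least three Tukey types of ultrafilters.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: $Q$-point, ultrafilter number, dominating number, Tukey order, Rudin--Keisler order, preservation of ultrafilters\\
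{\bf 2020 Mathematics Subject Classification\/}: {\bf 03E05}\ 03E17\ 03E04\ 54D80}
\end{quote}

\section{Introduction}

Halbeisen, Horvath and \"Ozalp~\cite{hho} showed that for every finite $n$ there may be exactly $n$ $Q$-points up to isomorphism. Horvath and \"Ozalp~\cite{ho} then proved that the number of $Q$-points is always finite, $2^{\fd}$ or $2^{\fc}$. The $Q$-points in the models of~\cite{hho} grow along the whole iteration and have character $\fc$. Shelah's older model with a unique Ramsey ultrafilter~\cite[VI, \S5]{shelah} is built differently: a proper $\func$-bounding iteration over a model of \textsf{CH} preserves one ultrafilter, which therefore stays $\aleph_1$-generated, and destroys its competitors. One would like to apply this method to other counting questions, above all to Isbell's question~\cite{isbell} of how many Tukey types of ultrafilters there are. The answer is $2^{\fc}$ under \textsf{CH} (see Dobrinen and Todor\v{c}evi\'c~\cite{dt}), and it can be $1$ by Cancino-Manr\'iquez and Zapletal~\cite{cz}.

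We show that a single $\aleph_1$-generated ultrafilter brings many others with it, and we compute their Tukey types. If $\fd=\aleph_1$, they can be taken to be $Q$-points. This determines exactly when $\aleph_1$-generated $Q$-points exist, how many there are, and when $\fone$ is the Tukey type of an ultrafilter. It also shows that preserving a $P$-point from a model of \textsf{CH} can never produce exactly two Tukey types. We do not decide whether the number of Tukey types can be finite and greater than~$1$.

It is known that $\fd=\aleph_1$ gives $2^{\fc}$ $Q$-points (see Mill\'an~\cite{millan}). The closest earlier result is due to Raghavan~\cite{raghavan}: if $\fd=\aleph_1$ and $h\in\func$ has infinite fibres, then every ultrafilter is the image under $h$ of a $Q$-point. Such constructions put $\aleph_1$ selectors into a filter and then extend it to an ultrafilter, so they give no upper bound on the character or the Tukey type. For an upper bound, all $\fc$ subsets of $\omega$ have to be decided in $\omega_1$ steps. This is usually done with a guessing principle, such as those of Moore, Hru\v{s}\'ak and D\v{z}amonja~\cite{mhd}. Our argument needs no guessing. Two of its ingredients have precedents. Dow~\cite{dow} obtained a non-trivial copy of $\omega^*$ as a limit of $\omega_1$ trivial ones, and our ultrafilters have the same shape as the generic ultrafilter studied by Blass, Dobrinen and Raghavan~\cite{bdr}. For background on $Q$-points and cardinal characteristics, see Blass~\cite{blass}.

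\section{A Copy of $\omega^*$ Consisting of $Q$-points}

All filters are proper, live on countably infinite sets and contain the cofinite sets. The \emph{character} $\chi(\cF)$ is the least size of a base of $\cF$, and $\fu$ is the least character of an ultrafilter. We write $\omega^*$ for the space of ultrafilters on $\omega$, and $[\cF]$ for the closed set of those extending $\cF$. Filters are directed by $\supseteq$, the set $\func$ by the pointwise order, and $[\kappa]^{<\omega}$ by $\subseteq$.

\begin{mainthm}
Assume $\fu=\aleph_1$, and let $h\in\func$ be such that $h^{-1}[\{n\}]$ is infinite for every $n$. There is a filter $\cF$ on $\omega$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $\cW\mapsto h(\cW)$ is a homeomorphism from $[\cF]$ onto $\omega^*$. We denote its inverse by $\cV\mapsto\widehat{\cV}$.
\item $\widehat{\cV}\equiv_T\cV\times\func\times\fone$ for every $\cV\in\omega^*$.
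\item If also $\fd=\aleph_1$, then $\cF$ is $\aleph_1$-generated, the $\widehat{\cV}$ are pairwise non-isomorphic $Q$-points, and
\[\chi(\widehat{\cV})=\chi(\cV)\qquad\text{and}\qquad\widehat{\cV}\equiv_T\cV\times\fone.\]
\end{enumerate}
\end{mainthm}

Recall that for directed sets, $D\leq_T E$ means that some map from $D$ to $E$ sends unbounded sets to unbounded sets. This holds whenever there is a monotone map from $E$ onto a cofinal subset of $D$. We use the following standard facts (see~\cite{dt}).
\begin{itemize}
\item A finite product is the $\leq_T$-least upper bound of its factors.
\item Tukey equivalent directed sets have the same cofinality. If $\kappa$ is infinite, every directed set of cofinality at most $\kappa$ is $\leq_T[\kappa]^{<\omega}$.
\item $h(\cW)\leq_T\cW$ for every ultrafilter $\cW$ and every function $h$.
\end{itemize}

For $g\in\func$, call $S\subseteq\omega$ \emph{$g$-sparse} if $g(k)<l$ whenever $k<l$ are in $S$. The following observation is folklore.

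\begin{lem}\label{lem:sparse}
Let $\mathcal{S}$ be a family of subsets of $\omega$ that contains a $g$-sparse set for every $g\in\func$. Then the ultrafilters containing $\mathcal{S}$ are pairwise non-isomorphic $Q$-points.
\end{lem}

\begin{proof}
Given an interval partition, let $g(k)$ be the maximum of the interval containing $k$. A $g$-sparse set meets each interval at most once, so these ultrafilters are $Q$-points.

Suppose that $\cW,\cW'\supseteq\mathcal{S}$ and that $\sigma(\cW)=\cW'$ for a permutation $\sigma$. Let $S\in\mathcal{S}$ be $g$-sparse for $g(k):=\max\{\sigma(k),\sigma^{-1}(k)\}$. If both $k$ and $\sigma(k)$ are in $S$, then sparseness rules out $k<\sigma(k)$ as well as $\sigma(k)<k$. Hence $\sigma$ is the identity on $S\cap\sigma^{-1}[S]\in\cW$, and so $\cW=\cW'$.
\end{proof}

For the rest of this section, fix an ultrafilter $\cU$ on $\omega$ with a base $\langle A_\eta:\eta<\omega_1\rangle$. Fix also functions $g_\delta\in\func$ for $0<\delta<\omega_1$. If $\fd=\aleph_1$, we choose them cofinal in $\func$, and otherwise they are arbitrary. For infinite $Y\subseteq\omega$, let $Y[A]$ be the image of $A$ under the increasing enumeration of $Y$. The sets $Y[A_\eta]$ generate an ultrafilter $\cU_Y$, the copy of $\cU$ on $Y$.

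The plan is to build $\omega_1$ levels of countably many infinite sets each. Every set on level $\delta$ will pseudo-intersect the first $\delta$ generators of a copy of $\cU$ that was \emph{already present below level $\delta$}. A closure argument then does the work of a guessing principle.

\begin{defi}
A \emph{forest} is a disjoint union $T=\bigcup_{\delta<\omega_1}I_\delta$ of countably infinite sets, together with a map that assigns to each $t\in I_\delta$ with $\delta>0$ a \emph{parent} $t^-\in\bigcup_{\xi<\delta}I_\xi$. We write $u\sqsubseteq t$ if $u$ is one of $t,t^-,t^{--},\dots$
\end{defi}

The set $\{u:u\sqsubseteq t\}$ is a finite chain whose least element lies in $I_0$. Consequently, two incomparable nodes lie above distinct members of $I_0$, or above distinct nodes with the same parent.

\begin{lem}\label{lem:real}
Let $T$ be a forest, and let $\langle Y_t:t\in I_0\rangle$ be a partition of $\omega$ into infinite sets. This family extends to a family $\langle Y_t:t\in T\rangle$ of infinite sets such that, writing $S_\delta:=\bigcup_{t\in I_\delta}Y_t$, the following hold whenever $0<\delta<\omega_1$ and $t\in I_\delta$:
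\begin{enumerate}[label=(\arabic*)]
\item $Y_t\subseteq Y_{t^-}$ and $\min Y_t>\min Y_{t^-}$;
\item $Y_t\subseteq^* Y_{t^-}[A_\eta]$ for every $\eta<\delta$;
\item the sets $Y_u$ for $u\in I_\delta$ are pairwise disjoint, and $S_\delta$ is $g_\delta$-sparse.
\end{enumerate}
Moreover,
\begin{enumerate}[label=(\arabic*),start=4]
\item $Y_u\cap Y_v$ is finite for all incomparable $u,v\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by recursion on $\delta$, and we additionally ensure that $Y_t\notin\cU_{Y_{t^-}}$ for all $t\notin I_0$. Let $\delta>0$, $t\in I_\delta$ and $u:=t^-$. The following countably many sets belong to $\cU_{Y_u}$:
\begin{itemize}
\item the sets $Y_u[A_\eta]$ for $\eta<\delta$;
\item the sets $Y_u\setminus Y_v$, where $v$ lies on a level below $\delta$ and $v^-=u$.
\end{itemize}
Let $Z_t\subseteq Y_u\setminus\{\min Y_u\}$ be an infinite pseudo-intersection of them. By splitting $Z_t$ into two infinite parts and keeping a suitable one, we may assume that $Z_t\notin\cU_{Y_u}$.

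Now list $I_\delta$ as $\langle t_i:i\in\omega\rangle$, with every node occurring infinitely often. Choose $k_0<k_1<\cdots$ with $k_i\in Z_{t_i}$ and $k_{i+1}>g_\delta(k_i)$, and let $Y_t:=\{k_i:t_i=t\}$. Then (1)--(3) and the additional requirement hold.

Distinct nodes with the same parent receive disjoint sets if they are on the same level. Otherwise they receive almost disjoint sets, by the choice of $Z_t$ for the later one. Together with (1) and the observation before the lemma, this gives (4).
\end{proof}

We call such a family a \emph{realization} of $T$. The next lemma is the key step.

\begin{lem}\label{lem:decide}
Let $\langle Y_t:t\in T\rangle$ be a realization and let $X\subseteq\omega$. There is $\delta<\omega_1$ such that for every $t\in I_\delta$, either $Y_t\subseteq^*X$ or $Y_t\subseteq^*\omega\setminus X$.
\end{lem}

\begin{proof}
For each $u\in T$, since $\cU_{Y_u}$ is an ultrafilter, there is $\eta(u)<\omega_1$ such that $Y_u[A_{\eta(u)}]$ is contained in $X$ or in $\omega\setminus X$. The levels are countable, so there is $0<\delta<\omega_1$ with $\eta(u)<\delta$ for all $u\in\bigcup_{\xi<\delta}I_\xi$. For $t\in I_\delta$ we then have $\eta(t^-)<\delta$, and hence $Y_t\subseteq^*Y_{t^-}[A_{\eta(t^-)}]$ by~(2).
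\end{proof}

Thus every subset of $\omega$ reduces to a subset of some level. It remains to decide the subsets of the levels in a compatible way.

\begin{defi}
Let $\langle Y_t:t\in T\rangle$ be a realization, and let $\cG_\delta$ be a filter on $I_\delta$ for each $\delta<\omega_1$. The sequence $\bar{\cG}=\langle\cG_\delta:\delta<\omega_1\rangle$ is \emph{coherent} if for all $\xi<\delta$ and $B\in\cG_\xi$,
\[\{t\in I_\delta:\exists u\in B\ (u\sqsubseteq t)\}\in\cG_\delta.\]
For $X\subseteq\omega$ let $D_\delta(X):=\{t\in I_\delta:Y_t\subseteq^*X\}$, and define
\[\lim\bar{\cG}:=\{X\subseteq\omega:\exists\delta<\omega_1\ (D_\delta(X)\in\cG_\delta)\}.\]
\end{defi}

\begin{prp}\label{prp:limit}
Let $\bar{\cG}$ be coherent.
\begin{enumerate}[label=(\alph*)]
\item $\lim\bar{\cG}$ is a filter on $\omega$ that contains every $S_\delta$.
\item It has a base consisting of the sets $\bigcup_{t\in B}(Y_t\setminus f(t))$, where $\delta<\omega_1$, the set $B$ ranges over a given base of $\cG_\delta$, and $f$ ranges over a given cofinal family of functions from $I_\delta$ to $\omega$.
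\item If every $\cG_\delta$ is an ultrafilter, then so is $\lim\bar{\cG}$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) By (1) and coherence, $D_\xi(X)\in\cG_\xi$ implies $D_\delta(X)\in\cG_\delta$ for all $\delta>\xi$. Since $D_\delta(X\cap X')=D_\delta(X)\cap D_\delta(X')$, the family $\lim\bar{\cG}$ is closed under supersets and finite intersections. Furthermore, $D_\delta(\emptyset)=\emptyset$, while $D_\delta(X)=I_\delta$ if $X$ is cofinite or equal to $S_\delta$.

(b) These sets clearly belong to $\lim\bar{\cG}$. If $D_\delta(X)\in\cG_\delta$, choose a basic set $B\subseteq D_\delta(X)$, and then $f$ so large that $Y_t\setminus f(t)\subseteq X$ for all $t\in B$.

(c) Given $X$, Lemma~\ref{lem:decide} yields $\delta$ with $D_\delta(X)\cup D_\delta(\omega\setminus X)=I_\delta$.
\end{proof}

The forest needed for the Main Theorem comes from a recursion of the kind used to build Aronszajn trees. For each $0<\delta<\omega_1$, fix ordinals $\delta_0\leq\delta_1\leq\cdots$ below $\delta$ such that every $\xi<\delta$ is at most some $\delta_k$.

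\begin{lem}\label{lem:forest}
There is a forest with $I_\delta=\{\delta\}\times\omega$ in which every node outside $I_0$ has the same second coordinate as its parent, and such that for all $\xi<\delta$ we have $\langle\xi,n\rangle\sqsubseteq\langle\delta,n\rangle$ for all but finitely many $n$.
\end{lem}

\begin{proof}
Let $\delta>0$, and suppose that parents have been defined as required below $\delta$. Let $k(n)$ be the largest $k\leq n$ with
\[\langle\delta_0,n\rangle\sqsubseteq\langle\delta_1,n\rangle\sqsubseteq\dots\sqsubseteq\langle\delta_k,n\rangle,\]
and put $\langle\delta,n\rangle^-:=\langle\delta_{k(n)},n\rangle$. By the inductive hypothesis, $k(n)$ tends to infinity. Given $\xi<\delta$, choose $k$ with $\xi\leq\delta_k$. For all large $n$,
\[\langle\xi,n\rangle\sqsubseteq\langle\delta_k,n\rangle\sqsubseteq\langle\delta_{k(n)},n\rangle\sqsubseteq\langle\delta,n\rangle.\qedhere\]
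\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take a realization of the forest of Lemma~\ref{lem:forest} with $Y_{0,n}=h^{-1}[\{n\}]$. Then $Y_{\delta,n}=S_\delta\cap h^{-1}[\{n\}]$ for all $\delta$ and $n$. Given a filter $\cG$ on $\omega$, copy it onto each level via $n\mapsto\langle\delta,n\rangle$. Since $\cG$ contains the cofinite sets, the resulting sequence is coherent. Let $\widehat{\cG}$ be its limit, that is,
\[X\in\widehat{\cG}\iff\exists\delta<\omega_1\ \big(\{n:Y_{\delta,n}\subseteq^*X\}\in\cG\big).\]
Let $\cF$ be the filter obtained in this way from the Fr\'echet filter.

(i) Let $\cV\in\omega^*$. By Proposition~\ref{prp:limit}, $\widehat{\cV}$ is an ultrafilter, and it extends $\cF$. It contains $h^{-1}[B]$ for all $B\in\cV$, so $h(\widehat{\cV})=\cV$.

Conversely, let $\cW\in[\cF]$. The complement of each fibre of $h$ is in $\cF$, so $\cV:=h(\cW)$ is non-principal. Let $X\in\widehat{\cV}$, and choose $\delta$ such that $B:=\{n:Y_{\delta,n}\subseteq^*X\}\in\cV$. The set $X\cup h^{-1}[\omega\setminus B]$ almost contains $Y_{\delta,n}$ for every $n$, so it is in $\cF\subseteq\cW$. Since $h^{-1}[B]\in\cW$, we get $X\in\cW$. Hence $\cW=\widehat{\cV}$. The map in (i) is therefore a continuous bijection between compact Hausdorff spaces, and so a homeomorphism.

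(ii) For $B\in\cV$, $f\in\func$ and $F\in\fone$, the set
\[E(B,f,F):=\{k\in\omega: h(k)\in B,\ k\geq f(h(k)),\text{ and }k\in S_\delta\text{ for all }\delta\in F\}\]
belongs to $\widehat{\cV}$. The map $E$ is monotone, and its range is cofinal by Proposition~\ref{prp:limit}(b). Thus $\widehat{\cV}\leq_T\cV\times\func\times\fone$. For the converse, we reduce each of the three factors to $\widehat{\cV}$. The first is immediate from $h(\widehat{\cV})=\cV$.

For the second, send $f\in\func$ to $E(\omega,f^*,\emptyset)$, where $f^*(n):=\max_{m\leq n}f(m)$. Let $X\in\widehat{\cV}$. As $h[X]$ is infinite, for each $m$ we can fix $k_m\in X$ with $h(k_m)\geq m$. If $X\subseteq E(\omega,f^*,\emptyset)$, then $f(m)\leq f^*(h(k_m))\leq k_m$ for all $m$. So a set of functions with bounded image is bounded.

For the third, send $F\in\fone$ to $\{k:\forall\delta\in F\ (k\in S_\delta)\}$. An unbounded subset of $\fone$ has infinite union, so it suffices to show that $\bigcap_{\delta\in K}S_\delta\notin\widehat{\cV}$ for every infinite $K\subseteq\omega_1$. Fix $n$. If two of the nodes $\langle\delta,n\rangle$ with $\delta\in K$ are incomparable, then $\bigcap_{\delta\in K}Y_{\delta,n}$ is finite by (4). Otherwise they form an infinite chain. By (1), the numbers $\min Y_{\delta,n}$ for $\delta\in K$ are then unbounded, and the intersection is empty. Hence $\bigcap_{\delta\in K}S_\delta$ meets every fibre of $h$ in a finite set, and its complement is in $\cF$.

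(iii) Assume $\fd=\aleph_1$. By Proposition~\ref{prp:limit}(b), $\cF$ is $\aleph_1$-generated. It contains the $g_\delta$-sparse sets $S_\delta$, and the $g_\delta$ are cofinal, so Lemma~\ref{lem:sparse} applies. Finally, $\func\leq_T\fone$, so (ii) becomes $\widehat{\cV}\equiv_T\cV\times\fone$. Comparing cofinalities gives $\chi(\widehat{\cV})=\max\{\chi(\cV),\aleph_1\}=\chi(\cV)$.
\end{proof}

\section{Counting $Q$-points and Tukey Types}

In this section we use a second forest to prescribe $\aleph_1$ Rudin--Keisler images at once, without raising the character. We then turn to the counting results.

\begin{thm}\label{thm:directed}
Assume $\fu=\fd=\aleph_1$. There are functions $\varphi_\delta\in\func$ for $0<\delta<\omega_1$ such that to every sequence $\langle\cW_\delta:0<\delta<\omega_1\rangle$ of $\aleph_1$-generated ultrafilters on $\omega$ one can assign an $\aleph_1$-generated $Q$-point $\cW$ with
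\[\varphi_\delta(\cW)=\cW_\delta\qquad\text{for all }0<\delta<\omega_1.\]
Moreover, distinct sequences are assigned non-isomorphic $Q$-points.
\end{thm}

In particular, any $\aleph_1$ ultrafilters of character $\aleph_1$ then have a Rudin--Keisler upper bound of character $\aleph_1$.

We write $\forall^{\cV}j\ \psi(j)$ for $\{j:\psi(j)\}\in\cV$. If $\cV$ is an ultrafilter on $J$ and $\cV_j$ is an ultrafilter on $K_j$ for each $j\in J$, their \emph{sum} is the ultrafilter of all $X\subseteq\bigcup_{j\in J}\{j\}\times K_j$ with $\forall^{\cV}j\ \forall^{\cV_j}x\ (\langle j,x\rangle\in X)$. The following lemma is standard, but we will need the explicit form of the base.

\begin{lem}\label{lem:sum}
Let $\langle B_\eta:\eta<\omega_1\rangle$ and $\langle B^j_\eta:\eta<\omega_1\rangle$ be bases of $\cV$ and $\cV_j$, respectively. Fix surjections $r_\alpha:\omega\to\alpha+1$ for $\alpha<\omega_1$. The sum has a base consisting of the sets
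\[\Big\{\langle j,x\rangle: j\in B_\eta\text{ and }x\in\bigcap_{i\leq f(j)}B^j_{r_\alpha(i)}\Big\},\]
where $\eta,\alpha<\omega_1$ and $f$ ranges over a given cofinal family of functions from $J$ to $\omega$. In particular, if $\fd=\aleph_1$, then the sum is $\aleph_1$-generated.
\end{lem}

\begin{proof}
These sets belong to the sum. Given $X$ in the sum, choose $\eta$, and ordinals $\eta_j$ for $j\in B_\eta$, such that $\{j\}\times B^j_{\eta_j}\subseteq X$. Let $\alpha<\omega_1$ bound the $\eta_j$, and take $f$ so large that $\eta_j\in\{r_\alpha(i):i\leq f(j)\}$ for all $j\in B_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
We keep $\cU$, the cofinal functions $g_\delta$ and the ordinals $\delta_n$ from Section~2. Define a forest by $I_0:=\{0\}\times\omega$ and, for $\delta>0$,
\[I_\delta:=\{\langle\delta,n,t,m\rangle:n,m\in\omega,\ t\in I_{\delta_n}\},\qquad\langle\delta,n,t,m\rangle^-:=t.\]
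Fix a realization of it. Let $\varphi_\delta$ take the value $m$ on $Y_{\langle\delta,n,t,m\rangle}$ and the value $0$ outside $S_\delta$. This is well-defined by (3). Note that none of these objects depends on the ultrafilters $\cW_\delta$.

Now let the $\cW_\delta$ be given. Let $\cV_0$ be the copy of $\cU$ on $I_0$. For $\delta>0$ and $B\subseteq I_\delta$, define recursively
\[B\in\cV_\delta\iff\forall^{\cU}n\ \ \forall^{\cV_{\delta_n}}t\ \ \forall^{\cW_\delta}m\ \ \big(\langle\delta,n,t,m\rangle\in B\big).\]
Applying Lemma~\ref{lem:sum} twice at each step, we see that every $\cV_\delta$ is an $\aleph_1$-generated ultrafilter.

We check coherence by induction on $\delta$. Let $\xi<\delta$ and $B\in\cV_\xi$. For all but finitely many $n$ we have $\delta_n\geq\xi$. For such $n$, the set of $t\in I_{\delta_n}$ lying above a member of $B$ is in $\cV_{\delta_n}$. This is trivial if $\delta_n=\xi$, and it is the inductive hypothesis otherwise. For each such $t$, all the nodes $\langle\delta,n,t,m\rangle$ lie above a member of $B$ as well, as required.

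Let $\cW:=\lim\langle\cV_\delta:\delta<\omega_1\rangle$. By Proposition~\ref{prp:limit}, $\cW$ is an $\aleph_1$-generated ultrafilter. If $M\in\cW_\delta$, then $D_\delta(\varphi_\delta^{-1}[M])$ contains every node $\langle\delta,n,t,m\rangle$ with $m\in M$, and so it belongs to $\cV_\delta$. Hence $\varphi_\delta(\cW)=\cW_\delta$. It follows that distinct sequences yield distinct ultrafilters. All of these contain the same sets $S_\delta$, so by Lemma~\ref{lem:sparse} they are pairwise non-isomorphic $Q$-points.
\end{proof}

For the counting results we need four known facts.
\begin{itemize}
\item Every $Q$-point has character at least $\fd$, because the increasing enumerations of the members of a base form a dominating family.
\item Every ultrafilter of character less than $\fd$ is a $P$-point (Ketonen~\cite{ketonen}).
\item There is an ultrafilter Tukey equivalent to $[\fc]^{<\omega}$ (Isbell~\cite{isbell}).
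\item No $P$-point is Tukey above $\fone$, and under \textsf{CH} there are $2^{\fc}$ Tukey types of ultrafilters (Dobrinen and Todor\v{c}evi\'c~\cite{dt}).
\end{itemize}

\begin{thm}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\fu=\fd=\aleph_1$.
\item There is an $\aleph_1$-generated $Q$-point.
\item Up to isomorphism, there are exactly $2^{\aleph_1}$ $\aleph_1$-generated $Q$-points.
\item There is an ultrafilter on $\omega$ that is Tukey equivalent to $\fone$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and fix two distinct isomorphic copies of $\cU$. Applying Theorem~\ref{thm:directed} to all sequences with values among these two gives $2^{\aleph_1}$ pairwise non-isomorphic $\aleph_1$-generated $Q$-points. There are at most $\fc^{\aleph_1}=2^{\aleph_1}$ filters of character $\aleph_1$, so (c) holds. Clearly (c) implies (b), and (b) implies (a) by the first fact.

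If (a) holds, the Main Theorem gives $\widehat{\cU}\equiv_T\cU\times\fone\equiv_T\fone$, which is (d). Conversely, an ultrafilter as in (d) has character $\aleph_1$ and is not a $P$-point. So $\fu=\aleph_1$, and $\fd=\aleph_1$ by Ketonen's theorem.
\end{proof}

The construction never refers to an enumeration of the reals. It is therefore unaffected by suitable forcing.

\begin{cor}\label{cor:preserve}
Assume $\fd=\aleph_1$, and let $\cU$ be an $\aleph_1$-generated ultrafilter. There is a set of $2^{\aleph_1}$ pairwise non-isomorphic $Q$-points such that every $\func$-bounding forcing that preserves $\omega_1$ and $\cU$ also preserves each member of this set.
\end{cor}

Here, \emph{preserving} an ultrafilter means that it generates an ultrafilter in the extension.

\begin{proof}
Take the $Q$-points from the proof of Theorem~\ref{thm:equiv}(c), constructed from the given $\cU$. Let $\cW$ be one of them, obtained from $\langle\cW_\delta:0<\delta<\omega_1\rangle$. In the extension, $\cU$ and its isomorphic copies $\cW_\delta$ generate ultrafilters $\cU'$ and $\cW'_\delta$. Every cofinal family of functions from a countable set to $\omega$ in the ground model remains cofinal. The sets $A_\eta$ form a base of $\cU'$, so the ground model family $\langle Y_t:t\in T\rangle$ is still a realization.

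Carry out the proof of Theorem~\ref{thm:directed} in the extension, using this realization, $\cU'$ and the $\cW'_\delta$. We obtain ultrafilters $\cV'_\delta$ and their limit $\cW'$. By induction on $\delta$, the base of $\cV'_\delta$ provided by Lemma~\ref{lem:sum} can be taken to be the ground model base of $\cV_\delta$. By Proposition~\ref{prp:limit}(b), the same then holds for $\cW'$ and $\cW$. Thus $\cW$ generates the ultrafilter $\cW'$.
\end{proof}

Finally, we return to Isbell's question.

\begin{cor}\label{cor:types}
Assume $\fu=\aleph_1$. If there are at most two Tukey types of ultrafilters on $\omega$, then $\fd=\aleph_1<\fc$, there are no $P$-points, and the types are exactly $\fone$ and $[\fc]^{<\omega}$.
\end{cor}

\begin{proof}
By the fourth fact, \textsf{CH} fails. The Main Theorem gives $\widehat{\cU}\equiv_T\func\times\fone$. We claim that this is not Tukey above $[\fc]^{<\omega}$.

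Consider any map from $[\fc]^{<\omega}$ to $\func\times\fone$, and let $\langle f_\alpha,F_\alpha\rangle$ be the image of $\{\alpha\}$ for $\alpha<\omega_2$. There is an uncountable set $K\subseteq\omega_2$ on which $F_\alpha$ is constant. Since $\func$ is second countable, there are distinct $\alpha_i\in K$, $i\in\omega$, such that the $f_{\alpha_i}$ converge in $\func$. A convergent sequence is pointwise bounded. So the unbounded set $\{\{\alpha_i\}:i\in\omega\}$ has a bounded image, which proves the claim.

The two types are therefore $\func\times\fone$ and $[\fc]^{<\omega}$. Both are above $\fone$, so there are no $P$-points. In particular, $\cU$ is not a $P$-point, and hence $\fd=\aleph_1$. It follows that $\func\times\fone\equiv_T\fone$.
\end{proof}

\begin{rmk}
If $\fu=\fd=\aleph_1$, the Main Theorem shows that every character of an ultrafilter is the character of a $Q$-point, and that every ultrafilter Tukey above $\fone$ is Tukey equivalent to a $Q$-point. By Theorem~\ref{thm:equiv}, this applies whenever there is a single $\aleph_1$-generated $Q$-point.
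\end{rmk}

\begin{rmk}
Corollary~\ref{cor:preserve} applies to Shelah's models with a unique Ramsey ultrafilter and with a unique $P$-point~\cite[VI, \S5 and XVIII, \S4]{shelah}. In each of them, $2^{\aleph_1}$ pairwise non-isomorphic $Q$-points of the ground model survive along with the distinguished ultrafilter $\cU$. These $Q$-points can be chosen before the iteration is, so no change of the $\func$-bounding iterands will remove them. Both models also contain the three Tukey types $\cU<_T\fone<_T[\fc]^{<\omega}$.
\end{rmk}

\section{Open Problems}

Under $\fu=\aleph_1$, Corollary~\ref{cor:types} leaves only one possible configuration with two Tukey types. In the presence of a $P$-point, the first value it does not exclude is three.

\begin{problem}
Is it consistent that the number of Tukey types of ultrafilters on $\omega$ is finite and greater than $1$? In particular, can the types be exactly those of a Ramsey ultrafilter, of $\fone$ and of $[\fc]^{<\omega}$?
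\end{problem}

Our forests cannot be continued coherently beyond $\omega_1$: at a level of uncountable cofinality, the parents of the countably many nodes would lie on a bounded set of levels. We therefore do not know whether Theorem~\ref{thm:equiv} has an analogue for larger cardinals.

\begin{problem}
Let $\kappa:=\max\{\fu,\fd\}$. Is there always an ultrafilter on $\omega$ of Tukey type $[\kappa]^{<\omega}$? If there is a $Q$-point, is there one of character $\kappa$?
\end{problem}

\end{document}
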